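\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ain}{\mathtt{in}}
\newcommand{\aout}{\mathtt{out}}

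\title{{\bf Weight-Grid Iteration}: Nearly Tight Bounds for Optimal Correlated Equilibria in Multi-Player Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider optimal history-dependent correlated equilibria (CEs) in infinite-horizon stochastic games with $n$ agents and discount factor $\gamma$. Gan and Majumdar compute a policy that violates the incentive constraints by at most $\delta$, and loses at most $\epsilon$ against the best exact CE, in time polynomial in the size of the game and $(\epsilon\delta(1-\gamma))^{-(n+1)}$. We achieve $\epsilon=0$ in time polynomial in the size of the game, $1/(1-\gamma)$, and
\[
\min\big\{(2/\delta)^n,\; m^{\log(2n)/\delta^2}\big\},
\]
where $m$ is the number of pairs of a state and a joint action. For fixed $\delta$ and any number of agents, the time is polynomial in $1/(1-\gamma)$, polynomial in the size of a matrix-form game, and quasi-polynomial in the size of a turn-based game. Under the Exponential Time Hypothesis, the exponent $n$, the quasi-polynomial growth, and the power $\delta^{-2}$ are each essentially optimal.

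The algorithm works on a coarse grid of Pareto weights. A strongly concave bonus makes the discretization error proportional to the Lagrange multipliers of the incentive constraints. The incentive slack pays for this error, which therefore does not accumulate over time.
\end{abstract}

\section{Introduction}

\begin{quote}
{\em But I have promises to keep,\\ And miles to go before I sleep.}

\hfill--- Robert Frost, Stopping by Woods on a Snowy Evening
\end{quote}

\noindent
In a stochastic game \citep{shapley}, players act repeatedly, and their actions determine both their rewards and the law of the next state. Suppose that a \emph{principal} privately recommends an action to each of $n$ \emph{agents} at every step. She makes obedience worthwhile by promising good continuations and threatening bad ones. If no agent gains by disobeying after any history, her policy is an (extensive-form) \emph{correlated equilibrium}, or CE. She would like a CE that maximizes her own discounted reward.

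\citet{gm} showed that an optimal CE may need irrational probabilities, even if a large loss in value is tolerated. They therefore proposed to compute an \emph{$(\epsilon,\delta)$-optimal CE}: no deviation gains more than $\delta$, and the principal receives at most $\epsilon$ less than in the best exact CE. Their main theorem finds one, for a game $\G$ with discount factor $\gamma$, in time
\begin{equation}\label{eq:old}
\poly\Big(|\G|,\ \big(\epsilon\delta(1-\gamma)\big)^{-(n+1)}\Big).
\end{equation}
To our knowledge this is the best previous bound for general games.

The form of \eqref{eq:old} has a simple explanation. The promised values are kept on a grid of dimension $n+1$. Each step incurs a rounding error, and the errors add up over about $1/(1-\gamma)$ steps. So the mesh must be of order $(1-\gamma)\min\{\epsilon,\delta\}$, and three parameters are raised to the power $n$. We show that only $\delta$ needs to be.

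\subsection{Our Results}

Let $m$ be the number of pairs of a state and a joint action, and put
\begin{equation}\label{eq:N}
H=\Big\lceil\frac1{1-\gamma}\Big\rceil,\qquad
\N=\min\big\{(2/\delta)^n,\; m^{\log(2n)/\delta^2}\big\}.
\end{equation}

\paragraph{A Faster Algorithm with No Loss in Value}
Our main result, Theorem~\ref{thm:main}, is a deterministic algorithm that computes a $(0,\delta)$-optimal CE in time $\poly(|\G|,H,\N)$. The degree of the polynomial is an absolute constant. This improves on \eqref{eq:old} in four ways.
\begin{itemize}
\item The parameter $\epsilon$ disappears. The principal does at least as well as in every exact CE.
\item The horizon $H$ is no longer raised to the power $n$. In matrix form with at least two actions per agent, $m\ge 2^n$ and so $\N\le m^{\log(2/\delta)}$. For fixed $\delta$ the time is then $\poly(|\G|,H)$, for any number of agents.
\item When the tables are much smaller than $2^n$, as in turn-based games, the time for fixed $\delta$ is still quasi-polynomial in $|\G|$ and polynomial in $H$.
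\item The gain from deviating is at most $\delta$ \emph{conditionally} on the recommendation, however unlikely that recommendation is.
\end{itemize}

\paragraph{Nearly Matching Lower Bounds}
Assume the Exponential Time Hypothesis (ETH). Theorem~\ref{thm:lower} shows that, even for turn-based games and $\epsilon=1/2$, the exponent $n$ in \eqref{eq:N} cannot be replaced by $o(n)$. The second term of \eqref{eq:N} is $2^{O(\log^2|\G|/\delta^2)}$, and neither of these two squares can be replaced by a smaller power.

\paragraph{Weight-Grid Iteration}
For each state and each vector of Pareto weights on a coarse grid, we store one continuation, to high precision. When an incentive constraint binds, its multiplier is added to the weight of the agent concerned, and the weights leave the grid. We give the agents a small, strongly concave, fictitious bonus. With this bonus, returning to the grid by random resampling costs only $O(\delta)$ \emph{times the multiplier}. Relaxing the constraint by $O(\delta)$ earns the same amount back in the Lagrangian.

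A packing argument turns finitely many iterations into an infinite-horizon policy. A final rounding step, which never hurts the principal, removes $\epsilon$.

\subsection{Related Work}

\paragraph{Computing Value Sets}
The description of equilibrium payoffs by self-generating sets is due to \citet{aps}, and punishment by the deviator's worst equilibrium to \citet{abreu}. \citet{murray} and \citet{macdermed} applied such methods to CEs of stochastic games. The closest work is that of \citet{gm}, whose model and approximation criterion we adopt. They also have an algorithm for games in which a bounded number of players act at each state. Its running time has an exponent of order $H\log(H/(\epsilon\delta))$. It is faster than ours on such games when $\gamma,\epsilon,\delta$ are all constants, but it is exponential in $H$. \citet{zcc} give polynomial-time algorithms for two-player, finite-horizon, turn-based games.

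\paragraph{Weights, Smoothing and Sampling}
Treating accumulated multipliers as Pareto weights is the idea of \citet{mm}. Inner approximation by maximizers in finitely many directions appears in \citet{jyc} and in point-based value iteration \citep{pbvi}. Smoothing a maximum by a strongly concave term is standard \citep{nesterov}. So is sparsification by sampling, which goes back to Maurey and was applied to equilibria by \citet{lmm}. What we add is a combination of these tools in which the discretization error is charged to the incentive slack.

\paragraph{Other Equilibria and Hardness}
Stationary coarse CEs are PPAD-hard to find \citep{dgz}. \citet{nfce} find one approximate normal-form CE of a finite-horizon Markov game with a fixed number of players, which is a different task from ours. One of our lower bounds rests on the hardness of free games \citep{aim}. \citet{golowich} proves finer lower bounds for free games, with inverse-square dependence on the error. Such bounds transfer to our problem by Lemma~\ref{lem:encode}(b). We also include a short direct argument for the power $\delta^{-2}$.

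\section{Preliminaries}

Player $0$ is the principal and players $1,\dots,n$ are the agents. A game $\G$ has a finite state set $S$, an initial state $s_\init$, and a discount factor $\gamma\in[0,1)$. At state $s$, player $i$ has a finite nonempty action set $A_i(s)$. Write $\mathbf A_s=\prod_{i=0}^nA_i(s)$ and $Z=\{(s,\va):\va\in\mathbf A_s\}$, and assume $m=|Z|\ge2$.

Each $(s,\va)\in Z$ has a transition law $p(\cdot\mid s,\va)$ and rewards $r_i(s,\va)\in[-\frac{1-\gamma}2,\frac{1-\gamma}2]$. All discounted values thus lie in $[-\frac12,\frac12]$. The data are rational and listed in tables of total bit length $|\G|$. A game is \emph{turn-based} if at most one player has a choice at each state. This format covers the matrix-form games of \citet{gm}, and also their $c$-turn-based games once the ineffective actions of idle agents are merged (see the proof of Lemma~\ref{lem:self}).

Logarithms are to base $2$, and $|\lambda|$ is the $\ell_1$ norm of a vector $\lambda$. We write $\va\oplus_i b$ for $\va$ with $a_i$ replaced by $b$. Note that $\gamma^H\le1/2$.

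\subsection{Policies and Equilibria}

A history $\sigma$ lists the state, the recommended joint action, and the played joint action of every past step. A policy $\pi$ assigns a distribution $\pi(\sigma;s)\in\Delta(\mathbf A_s)$ to each history and current state. The principal draws $\va$ from it, plays $a_0$, and tells agent $i$ only $a_i$. A deviation plan $\rho$ of agent $i$ maps $(\sigma;s,a_i)$ to the action that the agent plays.

Let $Q_i^{\pi,\rho}(\sigma;s,\va)$ be the expected discounted reward of agent $i$ from the current step on, when $\va$ has been drawn, $i$ follows $\rho$, and everyone else obeys. We omit $\rho$ when $i$ obeys too. The vector of all players' values under obedience is $V^\pi(\sigma;s)$. We omit $\sigma$ when it is empty.

\begin{definition}[$\delta$-CE]
A policy $\pi$ is a \emph{$\delta$-CE} if, for all $(\sigma;s)$, agents $i$, actions $a\in A_i(s)$, and deviation plans $\rho$,
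\[
\sum_{\va:\,a_i=a}\pi(\va\mid\sigma;s)\big(Q_i^{\pi,\rho}(\sigma;s,\va)-Q_i^\pi(\sigma;s,\va)\big)\le\delta .
\]
It is a \emph{conditional} $\delta$-CE if this holds with $\delta\sum_{\va:a_i=a}\pi(\va\mid\sigma;s)$ on the right. An \emph{exact} CE is a $0$-CE.
\end{definition}

Exact CEs exist. Indeed, every finite discounted stochastic game has a stationary profile that is a Nash equilibrium from every state \citep{fink}, and we may apply this after fixing the principal's actions. Let
\[
\V^\star(s)=\{V^\pi(s):\pi\text{ is an exact CE}\},\qquad
\OPT=\sup\{v_0:\vv\in\V^\star(s_\init)\}.
\]

\begin{definition}[$(\epsilon,\delta)$-optimal CE]
A $\delta$-CE $\pi$ is \emph{$(\epsilon,\delta)$-optimal} if $V_0^\pi(s_\init)\ge\OPT-\epsilon$.
\end{definition}

As in \citet{gm}, computing a policy means returning $\pi(\sigma;s)$ for any requested $(\sigma;s)$. The time may depend polynomially on the length of $\sigma$. All proofs are in Appendix~\ref{app}.

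\section{Lower Bounds}\label{sec:lower}

We first determine which running times are out of reach. We use ETH in the form that 3SAT instances of size $\ell$ cannot be decided in time $2^{o(\ell)}$ \citep{ipz}.

\begin{theorem}\label{thm:lower}
Assume ETH and let $0<b<2$. No algorithm computes a $(1/2,\delta)$-optimal CE of every turn-based game within any of the following time bounds:
\begin{enumerate}
\item[(a)] $f(n)\,(|\G|/\delta)^{o(n)}$ with $f$ computable, even for $\gamma=1/2$;
\item[(b)] $\poly(|\G|,H)\,2^{O(\log^b|\G|)}$, even when $\delta$ is a suitable absolute constant;
\item[(c)] $\poly(|\G|,H)\,2^{\polylog(|\G|)/\delta^b}$.
\end{enumerate}
\end{theorem}

All three parts use one construction. The principal makes a sequence of promises and then has to answer a random question.

\begin{definition}[Pledge instance]
A \emph{pledge instance} has a layered directed graph with one source, in which every maximal path from the source has $h$ edges. These paths are called \emph{routes}. Each edge $e$ names an agent $i_e$ and a level $\tau_e\in[0,1]$, and no agent is named twice on a route. There are also a question set $Y$, nonempty answer sets $B_y$, and payoffs $U_i(y,z)\in[0,1]$ for $y\in Y$ and $z\in B_y$.

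A \emph{response} picks an answer $z(y)\in B_y$ for every $y$. It gives agent $i$ the payoff $\bar U_i=\E_yU_i(y,z(y))$, where $y$ is uniform. The instance is \emph{feasible} if some route and response have $\bar U_{i_e}\ge\tau_e$ on every edge of the route. It is \emph{$\xi$-infeasible}, for $\xi>0$, if there are weights $w_e\ge0$, summing to at most $1$ on each route, such that every route and response satisfy
\[
\sum_{e\in\text{route}}w_e(\tau_e-\bar U_{i_e})\ge\xi .
\]
\end{definition}

In the corresponding game, each agent named on the route may quit and take its level. The principal is paid if one extra agent agrees to start, and that agent loses whenever somebody quits.

\begin{lemma}\label{lem:game}
Given a pledge instance and a rational $\gamma\in(0,1)$, one can build in polynomial time a turn-based game, with one extra agent, with the following property. If $\delta\le\xi\gamma^{2h+2}/8$, then the distribution $\pi(s_\init)$ of any $(1/2,\delta)$-optimal CE tells feasible instances from $\xi$-infeasible ones.
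\end{lemma}

A \emph{free game} is a table $F(x,y,a,z)\in[0,1]$. Its value is the maximum of $\E_{x,y}F(x,y,a(x),z(y))$ over functions $a(\cdot)$ and $z(\cdot)$, where $x$ and $y$ are independent and uniform.

\begin{lemma}\label{lem:encode}
Each of the following problems reduces in polynomial time to telling feasible pledge instances from $\xi$-infeasible ones.
\begin{enumerate}
\item[(a)] $k$-Clique on $N$ vertices, with $2k$ agents, $h=2k$, and $\xi=1/(2k^3N^2)$.
\item[(b)] Telling whether a free game has value at least $\theta$ or at most $\theta-2\xi$, where $\theta\le1$ and the integer $1/\xi$ is given in unary.
\item[(c)] 3SAT of size $\ell$, with $1/\xi\le\sqrt\ell\,\polylog\ell$.
\end{enumerate}
\end{lemma}

\section{Weight-Grid Iteration}\label{sec:grid}

From now on $\delta\in(0,1]$ and $\beta=1/\lceil50/\delta\rceil$. In this section the threats against deviators are given, and we optimize the value of one player subject to obedience.

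\subsection{Threats, Plans and Controllers}

A \emph{threat vector} $u$ has an entry $u_i(s)\in[-\frac12,\frac12]$ for each agent and state. If the threat is carried out, an agent who deviates to $b$ receives
\[
D_i^u(s,\va,b)=r_i(s,\va\oplus_ib)+\gamma\,\E_{s'\sim p(\cdot\mid s,\va\oplus_ib)}\,u_i(s').
\]
A \emph{plan} at $s$ consists of a distribution $\bar\pi\in\Delta(\mathbf A_s)$ and onward values $\vw(\va,s')\in\mathbb R^{n+1}$. Its Q-values are $\vq(\va)=\mathbf r(s,\va)+\gamma\E_{s'\sim p(\cdot\mid s,\va)}\vw(\va,s')$, and its value is $\E_{\va\sim\bar\pi}\vq(\va)$. The plan is \emph{$(u,\vc)$-obedient} if
\begin{equation}\label{eq:obey}
\sum_{\va:\,a_i=a}\bar\pi(\va)\big(q_i(\va)-D_i^u(s,\va,b)+c_i\big)\ge0
\qquad\text{for all agents $i$ and all $a\ne b$ in $A_i(s)$.}
\end{equation}
A scalar slack $c$ stands for $(c,\dots,c)$.

\begin{definition}[Self-generation]
A family $\W$ of nonempty sets $\W(s)\subseteq[-\frac12,\frac12]^{n+1}$ is \emph{$(u,c)$-self-generating} if every point of every $\W(s)$ is the value of a $(u,c)$-obedient plan at $s$ with $\vw(\va,s')\in\conv\W(s')$ for all $\va,s'$.
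\end{definition}

\begin{lemma}\label{lem:self}
Let $u_i^\star(s)=\inf\{v_i:\vv\in\V^\star(s)\}$. If $u\le u^\star$, then $\V^\star$ is $(u,0)$-self-generating.
\end{lemma}

We describe obedient play by a \emph{controller}. This is a finite set of nodes. A node $\omega$ has a state $s_\omega$, a distribution $\bar\pi_\omega\in\Delta(\mathbf A_{s_\omega})$, and, for each $(\va,s')$, a distribution $\kappa_\omega(\cdot\mid\va,s')$ of the next node among the nodes at $s'$.

The discounted values $V(\omega)$ solve a linear system. The plan of $\omega$ consists of $\bar\pi_\omega$ and $\vw_\omega(\va,s')=\E_{\omega'\sim\kappa_\omega(\cdot\mid\va,s')}V(\omega')$. A controller is $(u,\vc)$-obedient if the plans of all its nodes are. In particular, the node values of a $(u,c)$-obedient controller form a $(u,c)$-self-generating family.

The goal of this section is the following subroutine.

\begin{proposition}\label{prop:solve}
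There is an algorithm $\textsc{Solve}(u,c,j,\eta)$ with the following guarantee. Let $c\in[0,1]$, $j\in\{0,\dots,n\}$, and $0<\eta\le\beta$ with $1/\eta$ an integer. Suppose that a $(u,c)$-self-generating family exists. Then the algorithm returns a controller such that:
\begin{enumerate}
\item[(i)] It is $(u,\vc')$-obedient, where $c'_i=c+8\beta$ for $i\neq j$, and $c'_j=c+6\eta$ if $j\ge1$.
\item[(ii)] For each state $s$ it has a node $\omega$ at $s$ such that, for every $(u,c)$-self-generating $\W$ and every $\vv^*\in\W(s)$,
\[
V_0(\omega)\ge v_0^*-5\eta\quad\text{if }j=0,\qquad
V_j(\omega)\le v_j^*+5\eta\quad\text{if }j\ge1 .
\]
\end{enumerate}
The time is polynomial in $|\G|$, $H$, $\N$, the bit lengths of $u$ and $c$, and either $\log(1/\eta)$ if $j=0$, or $1/\eta$ if $j\ge1$.
\end{proposition}

Thus $j=0$ serves the principal and $j\ge1$ punishes agent $j$. For the rest of the section, fix $u,c,j,\eta$ and let $\zeta=\eta/(3H)$.

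\subsection{A Concave Bonus and a Grid of Weights}

We represent a continuation by a vector $x\in\Delta(Z)$ of discounted frequencies. Its value $\vv(x)$ is given by the linear map $v_i(x)=\sum_{z\in Z}x_z\,r_i(z)/(1-\gamma)$. Put $d=\min\{n,\lceil\log m\rceil\}$.

\begin{lemma}\label{lem:bonus}
There are a seminorm $\|\cdot\|$ and an efficiently computable concave function $R$ on $\mathbb R^Z$ such that, for all $x,y\in\Delta(Z)$ and all agents $i$,
\begin{gather*}
0\le R(x)\le1,\qquad |v_i(x)-v_i(y)|\le\|x-y\|,\qquad |R(x)-R(y)|\le2\min\{\|x-y\|,|x-y|\},\\
R\Big(\frac{x+y}2\Big)\ge\frac{R(x)+R(y)}2+\frac{\|x-y\|^2}{4d}.
\end{gather*}
\end{lemma}

Give player $j$ a weight $\alpha\in\mathbb R$, give the agents weights $\lambda\in\mathbb R^n_{\ge0}$, and add the bonus $\beta R$ to every agent's value. The resulting objective is
\[
\phi_{\alpha,\lambda}(x)=\alpha\,v_j(x)+\sum_{i=1}^n\lambda_i\big(v_i(x)+\beta R(x)\big).
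\]
We compare a nonempty polytope $X\subseteq\Delta(Z)$ with a point $\vv^*\in[-\frac12,\frac12]^{n+1}$ by the \emph{margin}
\begin{equation}\label{eq:margin}
\Gamma_{X,\vv^*}(\alpha,\lambda)=\max_{x\in X}\phi_{\alpha,\lambda}(x)-\alpha v_j^*-\lambda\cdot\vv^*+\eta(|\alpha|+|\lambda|).
\end{equation}
Here $\lambda\cdot\vv^*$ is a sum over the agents only. Because of the bonus, unbiased noise in $\lambda$ has only a second-order effect on the margin.

\begin{lemma}[Smoothness]\label{lem:smooth}
Let $\tilde\lambda\ge0$ be a finitely supported random vector with mean $\lambda\ne0$. Then
\[
\Gamma_{X,\vv^*}(\alpha,\lambda)\ge\E\,\Gamma_{X,\vv^*}(\alpha,\tilde\lambda)-\frac{d}{\beta|\lambda|}\,\E|\tilde\lambda-\lambda|^2 .
\]
\end{lemma}

Let $K=6d/\beta^2$, and let $\Delta_K$ consist of the probability vectors on the agents whose entries are multiples of $1/K$. The \emph{grid} consists of the following pairs $(\alpha,\lambda)$, where $\vg$ ranges over $\Delta_K$.
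\begin{itemize}
\item If $j\ge1$: the pairs $(\alpha,(1-|\alpha|)\vg)$ with $\alpha\in\zeta\mathbb Z\cap[-1,1]$.
\item If $j=0$: the pairs $(1,w_l\,\vg)$ with $w_l=\zeta(1+1/K)^l$ and $0\le l\le l^*$. Here $l^*$ is the least index with $w_{l^*}\ge1/\zeta$.
\end{itemize}
Only one dimension of the grid depends on $\gamma$ or $\eta$. The next lemma is the central estimate. When the agents' weights move off the grid by $\nu$, the error due to the coarse set $\Delta_K$ is proportional to $|\nu|$.

\begin{lemma}[Leaving the grid]\label{lem:leave}
Suppose that $\Gamma_{X,\vv^*}\ge0$ on the grid. Let $(\alpha,\lambda)$ be a grid pair and $\nu\in\mathbb R_{\ge0}^n$. Let $\alpha'$ be any real number if $j\ge1$, and $\alpha'=1$ if $j=0$. Then
\[
\Gamma_{X,\vv^*}(\alpha',\lambda+\nu)\ge-\beta|\nu|-2\zeta\big(|\alpha'|+|\lambda+\nu|\big).
\]
\end{lemma}

\subsection{The Iteration}

Let $\hat c_i=c+4\beta$ for $i\ne j$, and $\hat c_j=c+2\eta$ if $j\ge1$. Given nonempty polytopes $X(s')\subseteq\Delta(Z)$, let $\Psi(X)(s)$ be the set of points
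\begin{equation}\label{eq:backup}
x=\E_{\va\sim\bar\pi}\Big[(1-\gamma)\mathbf e_{s,\va}+\gamma\,\E_{s'\sim p(\cdot\mid s,\va)}\,y(\va,s')\Big]
\end{equation}
for which $y(\va,s')\in X(s')$ and the plan $(\bar\pi,\vv(y))$ is $(u,\hat\vc)$-obedient. Here $\mathbf e_{s,\va}$ is a unit vector. Say that $X$ \emph{covers} $\W$ if $\Gamma_{X(s),\vv^*}\ge0$ on the grid for all $s$ and all $\vv^*\in\W(s)$.

\begin{lemma}[No accumulation]\label{lem:backup}
Suppose that $X$ covers a $(u,c)$-self-generating family $\W$. Then each $\Psi(X)(s)$ is a nonempty polytope, and for every $\vv^*\in\W(s)$ and every grid pair,
\[
\Gamma_{\Psi(X)(s),\vv^*}(\alpha,\lambda)\ge\zeta(|\alpha|+|\lambda|).
\]
\end{lemma}

Hence coverage is preserved if we keep only one approximate maximizer per grid pair. We build levels $t=0,1,2,\dots$ of nodes, each with a label $x_\omega\in\Delta(Z)$. Let $X^t(s)$ be the convex hull of the labels of the level-$t$ nodes at $s$. Level $0$ has, at each state, one node for each vertex of $\Delta(Z)$. Level $t\ge1$ has one node $\omega$ for each state $s$ and grid pair $(\alpha,\lambda)$, obtained as follows.
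\begin{enumerate}
\item Find $x\in\Psi(X^{t-1})(s)$ that maximizes $\phi_{\alpha,\lambda}$ to within $\zeta(|\alpha|+|\lambda|)/2$.
\item Let $\bar\pi_\omega$ be the distribution used in \eqref{eq:backup}. Let $\kappa_\omega(\cdot\mid\va,s')$ be coefficients that express $y(\va,s')$ as a convex combination of labels of level $t-1$.
\item Round $x$ to a label $x_\omega\in\Delta(Z)$ with entries in $\frac{\zeta}{4m}\mathbb Z$ and $|x_\omega-x|\le\zeta/2$.
\end{enumerate}

\subsection{Closing the Loop}

The levels describe play only until level $0$ is reached, and we do not claim that they converge. We use instead that there are few essentially different promises.

\begin{lemma}\label{lem:count}
Let $P=\min\{\beta^{-n},\,m^{\lceil2\ln(4n)/\beta^2\rceil}\}$. Among any $P+1$ points of $\Delta(Z)$ there are two, $x$ and $y$, with $|v_i(x)-v_i(y)|\le\beta$ for all agents $i$. Both $P$ and $|\Delta_K|$ are at most $\N^{O(1)}$.
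\end{lemma}

Call two nodes \emph{twins} if they have the same state and the values of their labels differ by at most $\beta$ for every agent, and by at most $\eta$ for agent $j$ if $j\ge1$. A set of nodes without twins has at most $M$ elements, where $M=|S|P$ if $j=0$ and $M=|S|P/\eta$ otherwise.

Let $L=H\lceil\log(1/\eta)\rceil$. The algorithm $\textsc{Solve}$ builds the levels up to $(M+2)L$. It then finds $k\in\{1,\dots,M+1\}$ such that every node of level $kL$ has a twin of level at least $(k+1)L$. Such a $k$ exists, since otherwise one exceptional node for each $k$ would give $M+1$ nodes without twins. It redirects the transitions into level $kL$ to these twins, and returns the nodes above level $kL$.

A redirection changes the promises by up to $\beta$, but it happens at most once in $L$ steps. Its total discounted effect is $O(\beta)$, and this yields Proposition~\ref{prop:solve}.

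\section{Computing a $(0,\delta)$-Optimal CE}\label{sec:main}

\subsection{Finding the Threats}

We raise the threats from below until they can be carried out. Let $\eta=\beta/H$ and start from $u\equiv-1/2$. For each agent $j$, compute $\M_j=\textsc{Solve}(u,0,j,\eta)$, and let $\omega_{j,s}$ minimize $V_j$ among the nodes of $\M_j$ at $s$. If $V_j(\omega_{j,s})>u_j(s)+6\eta$ for some pair $(j,s)$, increase that one entry $u_j(s)$ by $\eta$ and repeat.

\begin{lemma}\label{lem:threat}
This procedure stops in time $\poly(|\G|,H,\N)$ with $u\le u^\star$. Let $\M_0$ be any $(u,c)$-obedient controller for the final $u$, with $c\ge8\beta$, and let $\omega_0$ be a node of $\M_0$ at $s_\init$. Then there is a conditional $(c+12\beta)$-CE $\pi$ with $V^\pi(s_\init)=V(\omega_0)$. Each $\pi(\sigma;s)$ can be computed in time polynomial in the length of $\sigma$ and the sizes of $\M_0,\dots,\M_n$.
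\end{lemma}

An agent can exploit the coarse slack only once. Its first deviation moves play to its own punishment controller, where its slack is $O(\beta/H)$.

\subsection{Removing the Loss in Value}

At this point we can compute an $(\epsilon,\delta)$-optimal CE in time $\poly(|\G|,H,\N,\log(1/\epsilon))$. To reach $\epsilon=0$, we round the principal's value upward into a fixed finite set.

\begin{lemma}[Upward rounding]\label{lem:round}
From $\G$ and $\delta$ one can compute, in time $\poly(|\G|,H,\N)$, an integer $B$ with the following property. Given a rational $(u,c)$-obedient controller $\M$ with $c\in[0,1]$, one can compute a $(u,c+7\beta)$-obedient controller and one of its nodes at $s_\init$, whose value for the principal
\begin{itemize}
\item is at least that of every node of $\M$ at $s_\init$, and
\item is a fraction with denominator at most $B$.
\end{itemize}
This takes time polynomial in $|\G|$, $H$, $\N$, and the bit lengths of $\M$, $u$ and $c$.
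\end{lemma}

It is essential that $B$ does not depend on $\M$. One application of the lemma shows that some such fraction is at least $\OPT$ and is attained with slack $15\beta$. We compete against that fraction and round again. The complete algorithm is:
\begin{enumerate}
\item Compute the threats $u$ and the controllers $\M_1,\dots,\M_n$.
\item Run $\textsc{Solve}(u,15\beta,0,\beta/B^2)$. Apply Lemma~\ref{lem:round} to the result to get $\M_0$ and $\omega_0$.
\item Return the policy of Lemma~\ref{lem:threat}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Given a game $\G$ and $\delta\in(0,1]$, this deterministic algorithm runs in time
\[
\poly\Big(|\G|,\ \frac1{1-\gamma},\ \min\big\{(2/\delta)^n,\ m^{\log(2n)/\delta^2}\big\}\Big).
\]
It returns a finite description of a conditional $\delta$-CE $\pi$ with rational probabilities and $V_0^\pi(s_\init)\ge\OPT$. Each $\pi(\sigma;s)$ can be computed in time polynomial in the same quantities and the length of $\sigma$.
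\end{theorem}

\section{Conclusion and Discussion}

For games given by tables, the super-polynomial cost of computing an optimal CE is governed by the incentive slack. The horizon contributes a polynomial factor, and the principal need not give up any value. Under ETH, the remaining factor is essentially optimal in each of the three regimes of Theorem~\ref{thm:lower}.

We leave two questions open. First, our bound is polynomial in $1/(1-\gamma)$ rather than in its logarithm. \citet{asadi} give a polynomial-time algorithm for approximating zero-sum values with the discount written in binary. Our iteration is not known to be monotone or contracting, and we do not know how to obtain a similar bound for it. Second, our results do not cover succinct games in which many agents move at once, since $m$ is then exponential in the size of the description.

\appendix
\section{Omitted Proofs}\label{app}

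\subsection{Proofs in Section~\ref{sec:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
We use rewards in $[0,1-\gamma]$. Subtracting $(1-\gamma)/2$ restores the normalization. Rewards that are not mentioned are zero. Let $T=2h+2$, and call the extra agent the gatekeeper. It has level $1$ and payoff $U\equiv1$.

At time $0$ the gatekeeper chooses $\ain$ or $\aout$. For $l=1,\dots,h$, the principal chooses the $l$-th edge $e$ of a route at time $2l-1$, and agent $i_e$ chooses $\ain$ or $\aout$ at time $2l$. The state records only the current vertex or edge. After the last $\ain$, the state becomes a uniform question $y$, and the principal chooses $z\in B_y$. From time $T$ on, an absorbing state pays each agent $(1-\gamma)U_i(y,z)$ per step.

If an agent with level $\tau$ plays $\aout$ at time $t$, the game enters an absorbing state that pays this agent $(1-\gamma)\gamma^{T-t-1}\tau$ per step and the other agents nothing. Discounted to time $0$, quitting is thus worth $\gamma^T\tau$, and finishing is worth $\gamma^TU_i(y,z)$.

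The principal receives $1-\gamma$ at every step, including step $0$, if the gatekeeper plays $\ain$. Her value is therefore the probability $p_\ain$ that $\pi(s_\init)$ recommends $\ain$.

\emph{Feasible instances.} Follow the witnessing route and response, and always recommend $\ain$. At all histories that this play cannot reach, follow a stationary exact CE. Each agent moves at most once on the route and does not gain by quitting. So this is an exact CE of value $1$, and every $(1/2,\delta)$-optimal CE has $p_\ain\ge1/2$.

\emph{Infeasible instances.} Consider obedient play of a $\delta$-CE, and let $F$ be the event that nobody quits. Condition on a history at which agent $i_e$ is about to move, and let $I$ be the event that it is told $\ain$. The deviation to $\aout$ gives
\[
\E\big[\mathbf 1_I\,\tau_e-\mathbf 1_F\,U_{i_e}(y,z)\big]\le\delta\gamma^{-T}.
\]
Since $F\subseteq I$ and $\tau_e\ge0$, we may replace $\mathbf 1_I$ by $\mathbf 1_F$. Multiply by $w_e$, average over histories, and sum over layers. The weights on a route sum to at most $1$, so
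\[
\E\Big[\mathbf 1_F\sum_{e\in\text{route}}w_e\big(\tau_e-U_{i_e}(y,z)\big)\Big]\le\delta\gamma^{-T}.
\]
Given the history before $y$ is drawn, the route is fixed and the principal uses a mixture of responses. Hence the left side is at least $\xi\Pr[F]$. The gatekeeper's constraint gives $p_\ain-\Pr[F]\le\delta\gamma^{-T}$. As $\xi\le1$, we conclude that $p_\ain\le2\delta\gamma^{-T}/\xi\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
(a) Assume that $k\ge2$ and that the graph has an edge. Identify the vertices with $\{1/N,\dots,N/N\}$. A route chooses vertices $t_1,\dots,t_k$. The choice of $t_l$ consists of two consecutive edges. The first names agent $l^+$, with level $2t_l/k$ and weight $2t_l/(3k)$. The second names agent $l^-$, with level $2(1-t_l^2)/k$ and weight $1/(3k)$.

A question is a pair $y\subseteq\{1,\dots,k\}$. An answer assigns adjacent vertices $(z_l)_{l\in y}$ to its two members. For $l\in y$, agents $l^+$ and $l^-$ get $z_l$ and $1-z_l^2$. All other agents get $0$.

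Since $\Pr[l\in y]=2/k$, a clique meets all levels exactly. For any route and response, the weighted shortfall equals
\[
\frac1{3k}\,\E_y\sum_{l\in y}\Big(2t_l\big(t_l-z_l(y)\big)+z_l(y)^2-t_l^2\Big)=\frac1{3k}\,\E_y\sum_{l\in y}\big(t_l-z_l(y)\big)^2 .
\]
If there is no $k$-clique, some answer differs from the chosen vertices. The shortfall is then at least $1/(3k\binom k2N^2)\ge\xi$.

(b) Let $h$ be the number of questions $x$. The agents are the pairs $(x,a)$, with $U_{(x,a)}(y,z)=F(x,y,a,z)$. For each $x$ in turn, a route names an agent $(x,a)$ and a level in $\xi\mathbb Z\cap[0,1]$. We allow exactly the routes whose average level is at least $\theta-\xi$. A graph of polynomial size enforces this by storing the partial sum. All weights are $1/h$.

If the value is at least $\theta$, take optimal strategies and round each named agent's payoff down to a multiple of $\xi$. This shows feasibility. If the value is at most $\theta-2\xi$, every route and response have average payoff at most $\theta-2\xi$, and hence shortfall at least $\xi$.

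(c) We use the PCP theorem of \citet{dinur} in its quasi-linear, bounded-occurrence form. There are constants $\Delta$ and $\xi_0>0$ and a polynomial-time map from 3SAT instances of size $\ell$ to 3CNF formulas with $C\le\ell\polylog\ell$ clauses, in which each variable $i$ occurs in $\deg_i\in[1,\Delta]$ clauses. Satisfiable instances stay satisfiable. For the others, every assignment violates at least $\xi_0C$ clauses. The number $N$ of variables satisfies $N/3\le C\le\Delta N$.

A question $y$ is a clause. An answer is a $\pm1$ assignment to its variables that satisfies it. For a response, put
\[
\bar z_i=\frac1{\deg_i}\sum_{y\ni i}z_i(y).
\]
A satisfying assignment gives a response with $\bar z\in\{\pm1\}^N$. In the unsatisfiable case, at least $\xi_0C$ clauses contain a variable that receives both signs. So at least $\xi_0C/\Delta$ variables have $|\bar z_i|\le1-2/\Delta$. It follows that $\|\bar z\|_2\le(1-\xi_1)\sqrt N$ for a constant $\xi_1>0$.

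Let $h\in[N,2N)$ be a power of two. Let $\chi_1,\dots,\chi_h\in\{\pm1\}^N$ be the rows of the Hadamard matrix of order $h$, restricted to $N$ columns. Then $\sum_l\langle\chi_l,z\rangle^2=h\|z\|_2^2$ for all $z$. The agents are the pairs $(l,\pm)$, with
\[
U_{(l,\pm)}(y,z)=\frac12\pm\frac16\sum_{i\in y}\frac{\chi_l(i)z_i}{\deg_i},
\qquad\text{so that}\qquad
\bar U_{(l,\pm)}=\frac12\pm\frac{\langle\chi_l,\bar z\rangle}{6C}.
\]
A route chooses integers $t_1,\dots,t_h\in[-N,N]$ with $\sum_lt_l^2=hN$. The graph again stores the partial sum. The edge for $t_l$ names agent $(l,\operatorname{sign}t_l)$, where $\operatorname{sign}0=+$. It has level $\frac12+\frac{|t_l|}{6C}$ and weight $|t_l|/(h\sqrt N)$. By Cauchy--Schwarz, the weights on a route sum to at most $1$.

In the satisfiable case, $t_l=\langle\chi_l,\bar z\rangle$ meets all levels. In the other case, Cauchy--Schwarz bounds the shortfall from below:
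\[
\frac{\sum_lt_l^2-\sum_lt_l\langle\chi_l,\bar z\rangle}{6Ch\sqrt N}\ge\frac{\xi_1hN}{6Ch\sqrt N}\ge\frac{\xi_1}{6\Delta\sqrt N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we combine Lemma~\ref{lem:game} with the corresponding part of Lemma~\ref{lem:encode}.

For (a), we have $n=2k+1$, and with $\gamma=1/2$ we can take $1/\delta=2^{O(k)}N^2$. The algorithm would decide $k$-Clique in time $f'(k)N^{o(k)}$. ETH rules this out \citep{chen}.

For (b) and (c), take $\gamma=1-1/(4h+4)$. Then $H=O(h)$ and $\gamma^{2h+2}\ge1/2$, so $\delta=\xi/16$ suffices. \citet{aim} map 3SAT of size $\ell$, in time $2^{\sqrt\ell\polylog\ell}$, to a free game. Its value is $1$ if the instance is satisfiable, and at most a fixed constant below $1$ otherwise. So in (b), $\delta$ is constant and $\log|\G|\le\sqrt\ell\polylog\ell$. In (c), $|\G|\le\poly(\ell)$ and $1/\delta\le\sqrt\ell\polylog\ell$. Since $b<2$, either algorithm would decide 3SAT in time $2^{o(\ell)}$.
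\end{proof}

\subsection{Proofs in Section~\ref{sec:grid}}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
The sets are nonempty because exact CEs exist. Let $\vv=V^\pi(s)$ for an exact CE $\pi$. The continuation of $\pi$ after any first step is again an exact CE. Take $\bar\pi=\pi(s)$, and let $\vw(\va,s')\in\V^\star(s')$ be the continuation value after $\va$ is recommended and played. This plan has value $\vv$.

Suppose that agent $i$ plays $b$ instead of $a$ at the first step and obeys afterwards. Its continuation value at $s'$ is at least $u_i^\star(s')\ge u_i(s')$. This deviation is unprofitable, which gives \eqref{eq:obey} with zero slack.

The same proof applies if $\V^\star$ comes from a game in which idle agents have several ineffective actions. Merge the joint actions that differ only in these actions, and average their onward values. The averages lie in $\conv\V^\star(s')$, so $\V^\star$ is self-generating in the merged game. We use no other property of $\V^\star$. The policy computed for the merged game is then run in the original game by ignoring the ineffective actions.
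\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bonus}]
Note that $|v_i(x)|\le|x|/2$ for all $x\in\mathbb R^Z$.

If $d=n$, take $\|x\|^2=\sum_{i=1}^nv_i(x)^2$ and $R(x)=1-\|x\|^2/n$. The midpoint inequality is the parallelogram law. On $\Delta(Z)$ we have $|v_i|\le1/2$. Hence $R\in[0,1]$ and $|R(x)-R(y)|\le\max_{i\ge1}|v_i(x)-v_i(y)|$, and the other claims follow.

Otherwise $d=\lceil\log m\rceil$. Take $\|\cdot\|$ to be the $\ell_{1+1/d}$ norm and $R(x)=1-\|x\|^2$. By H\"older's inequality,
\[
\|x\|\le|x|\le m^{1/(d+1)}\|x\|\le2\|x\|.
\]
This gives the first three claims. For $1<p\le2$, the uniform convexity inequality for $\ell_p$ \citep{bcl} states that
\[
\Big\|\frac{x+y}2\Big\|_p^2+(p-1)\Big\|\frac{x-y}2\Big\|_p^2\le\frac{\|x\|_p^2+\|y\|_p^2}2 .
\]
With $p=1+1/d$, this is the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $x^\circ$ maximize $\phi_{\alpha,\lambda}$ on $X$. Let $x\in X$ and $t=\|x-x^\circ\|$. The midpoint of $x$ and $x^\circ$ is no better than $x^\circ$, so Lemma~\ref{lem:bonus} gives
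\[
\phi_{\alpha,\lambda}(x)\le\phi_{\alpha,\lambda}(x^\circ)-\frac{\beta|\lambda|}{2d}\,t^2 .
\]
For each agent, $v_i+\beta R$ differs between $x$ and $x^\circ$ by at most $(1+2\beta)t\le\sqrt2\,t$. Therefore
\[
\phi_{\alpha,\tilde\lambda}(x)\le\phi_{\alpha,\tilde\lambda}(x^\circ)+\sqrt2\,|\tilde\lambda-\lambda|\,t-\frac{\beta|\lambda|}{2d}\,t^2
\le\phi_{\alpha,\tilde\lambda}(x^\circ)+\frac{d\,|\tilde\lambda-\lambda|^2}{\beta|\lambda|}.
\]
Maximize over $x$ and take expectations. The lemma follows because $\phi_{\alpha,\tilde\lambda}(x^\circ)$ and the other terms of \eqref{eq:margin} are affine in $\tilde\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leave}]
Write $\Gamma=\Gamma_{X,\vv^*}$, $w=|\lambda|$, $w'=w+|\nu|$, and $W'=|\alpha'|+w'$. The function $\Gamma$ is positively homogeneous. It is Lipschitz in the $\ell_1$ norm with constant $1+\beta+\eta\le2$.

\emph{Step 1: resampling.} We construct a random $\vg\in\Delta_K$ with
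\begin{equation}\label{eq:step1}
\Gamma(\alpha',\lambda+\nu)\ge\E\,\Gamma(\alpha',w'\vg)-\tfrac56\beta|\nu| .
\end{equation}
This is trivial if $\nu=0$. Otherwise let $\theta=|\nu|/w'$, and write $\lambda=\frac wK\sum_{k=1}^K\mathbf e_{i_k}$. Define independent random unit vectors $Y_1,\dots,Y_K$. With probability $1-\theta$, let $Y_k=\mathbf e_{i_k}$. With probability $\theta$, let $Y_k=\mathbf e_i$ with $i$ drawn from $\nu/|\nu|$. The distance $|Y_k-\E Y_k|$ is at most $2\theta$ in the first case and at most $2$ in the second. Hence
\[
\E|Y_k-\E Y_k|^2\le4\theta^2(1-\theta)+4\theta\le5\theta .
\]
The vectors
\[
\lambda^{(k)}=\frac{w'}K\Big(\sum_{l\le k}Y_l+\sum_{l>k}\E Y_l\Big),\qquad k=0,\dots,K,
\]
form a nonnegative martingale with $|\lambda^{(k)}|=w'$. It starts at $\lambda+\nu$ and ends at $w'\vg$, where $\vg=\frac1K\sum_kY_k$. Apply Lemma~\ref{lem:smooth} to each of its steps. The total loss is at most
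\[
K\cdot\frac d{\beta w'}\cdot\frac{5\theta w'^2}{K^2}=\frac{5d|\nu|}{\beta K}=\frac56\beta|\nu| ,
\]
which proves \eqref{eq:step1}.

\emph{Step 2: the remaining dimension.} It suffices to show that, for every $\vg\in\Delta_K$,
\[
\Gamma(\alpha',w'\vg)\ge-\tfrac16\beta|\nu|-2\zeta W' .
\]
We may assume $W'>0$. There are three cases.

If $j\ge1$, choose $\hat\alpha\in\zeta\mathbb Z\cap[-1,1]$ within $\zeta/2$ of $\alpha'/W'$. The point $W'(\hat\alpha,(1-|\hat\alpha|)\vg)$ is a positive multiple of a grid pair and lies within $\zeta W'$ of $(\alpha',w'\vg)$. The Lipschitz bound applies.

If $j=0$ and $w'\ge w_{l^*}$, then $(w'/w_{l^*},w'\vg)$ is a positive multiple of a grid pair. It lies within $\zeta w'$ of $(1,w'\vg)$, and the Lipschitz bound applies again.

Otherwise $j=0$ and $w\le w_l\le w'<w_{l+1}$ for some $l<l^*$. Let $\tilde w\in\{w_l,w_{l+1}\}$ have mean $w'$. Its variance is $(w'-w_l)(w_{l+1}-w')\le|\nu|\,w'/K$. Lemma~\ref{lem:smooth}, with $\tilde\lambda=\tilde w\vg$, gives $\Gamma(1,w'\vg)\ge-d|\nu|/(\beta K)=-\beta|\nu|/6$.
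\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backup}]
We use the usual linearization \citep{macdermed,gm}. Write $y(\va,s')$ as a convex combination of finitely many points spanning $X(s')$. Take as variables $\bar\pi(\va)$ and its products with the coefficients of this combination. These variables range over a nonempty polytope. Both \eqref{eq:backup} and \eqref{eq:obey} are linear in them, so $\Psi(X)(s)$ is a polytope.

Fix $\vv^*\in\W(s)$ and a grid pair, and let $W=|\alpha|+|\lambda|$. For multipliers $\mu_{i,a,b}\ge0$, let $\mathcal L$ be $\phi_{\alpha,\lambda}(x)$ plus the $\mu$-weighted sum of the left sides of \eqref{eq:obey}, with slack $\hat\vc$. This function is continuous and concave on a compact convex set of variables, and affine in $\mu$. So $\max\inf_\mu\mathcal L=\inf_\mu\max\mathcal L$ by the minimax theorem \citep{sion}. The inner infimum on the left is $\phi_{\alpha,\lambda}(x)$ for obedient plans and $-\infty$ for the others. Both claims therefore follow if, for every $\mu$, some choice of the variables has
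\begin{equation}\label{eq:goal}
\mathcal L-\alpha v_j^*-\lambda\cdot\vv^*\ge-(\eta-\zeta)W .
\end{equation}

Let $(\bar\pi^*,\vw^*)$ be a $(u,c)$-obedient plan that generates $\vv^*$, with Q-values $\vq^*$. For a joint action $\va$, put $\mu_i(\va)=\sum_b\mu_{i,a_i,b}$ for each agent, and $\mu_0(\va)=0$. Define
\[
\alpha'=\alpha+\mu_j(\va),\qquad \nu_i=\mu_i(\va)\,\mathbf 1[i\ne j],\qquad \lambda'=\lambda+\nu .
\]
These quantities depend on $\va$. Choose $\bar\pi=\bar\pi^*$, and let $y=y(\va,s')$ maximize $\phi_{\alpha',\lambda'}$ on $X(s')$. Expectations below are over $\va\sim\bar\pi^*$ and $s'\sim p(\cdot\mid s,\va)$.

The $\mu$-weighted sum of the constraints of $(\bar\pi^*,\vw^*)$ is nonnegative. Subtracting it from $\mathcal L$ cancels the terms $D_i^u$ and leaves
\[
\mathcal L\ge\phi_{\alpha,\lambda}(x)+\E\Big[\sum_{i}\mu_i(\va)\big(q_i(\va)-q_i^*(\va)\big)+4\beta|\nu|+2\eta\mu_j(\va)\Big].
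\]
We have $\vq(\va)-\vq^*(\va)=\gamma\E_{s'}[\vv(y)-\vw^*]$ and $\vv(x)-\vv^*=\gamma\E[\vv(y)-\vw^*]$. Also $R(x)\ge\gamma\E R(y)$, since $R$ is concave and nonnegative on $\Delta(Z)$. Hence the left side of \eqref{eq:goal} is at least
\begin{equation}\label{eq:mid}
\E\Big[4\beta|\nu|+2\eta\mu_j(\va)+\gamma\big(\phi_{\alpha',\lambda'}(y)-\alpha'w_j^*-\lambda'\cdot\vw^*-\beta|\nu|R(y)\big)\Big].
\end{equation}

The margin is affine in the point with which $X(s')$ is compared, and $\vw^*(\va,s')\in\conv\W(s')$. So $\Gamma_{X(s'),\vw^*}\ge0$ on the grid. Since $|\alpha'|+|\lambda'|\le W+\mu_j(\va)+|\nu|$, Lemma~\ref{lem:leave} gives
\[
\phi_{\alpha',\lambda'}(y)-\alpha'w_j^*-\lambda'\cdot\vw^*\ge-\beta|\nu|-(\eta+2\zeta)\big(W+\mu_j(\va)+|\nu|\big).
\]
Substitute this into \eqref{eq:mid}, and use $R\le1$ and $\eta+2\zeta\le2\eta\le2\beta$. The coefficients of $|\nu|$ and of $\mu_j(\va)$ are nonnegative. What remains is $-\gamma(\eta+2\zeta)W$. This is at least $-(\eta-\zeta)W$, because $3\zeta\le(1-\gamma)\eta$.
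\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The cube $[-\frac12,\frac12]^n$ is covered by $\beta^{-n}$ cubes of side $\beta$, which gives the first bound.

For the second, let $k=\lceil2\ln(4n)/\beta^2\rceil$, and let $\hat x$ be the empirical distribution of $k$ independent samples from $x$. By Hoeffding's inequality,
\[
\Pr\big[|v_i(\hat x)-v_i(x)|>\beta/2\big]\le2e^{-k\beta^2/2}\le\frac1{2n}.
\]
So some sequence of samples is accurate to $\beta/2$ for all agents. Among $m^k+1$ points, two share such a sequence.

Clearly $P\le\N^{O(1)}$. Finally, $|\Delta_K|=\binom{n+K-1}K$. Since $d\le n$, this is at most $(e(1+K/n))^n\le(2/\delta)^{O(n)}$. Since $d\le2\log m$, it is also at most $n^K\le m^{O(\log(2n)/\delta^2)}$.
\end{proof}

We will use the following identity twice. Consider a controller, a player $i$, and a real function $f$ on the nodes. The \emph{residual} of $f$ at $\omega$ is
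\[
\operatorname{res}(\omega)=\E\big[r_i(s_\omega,\va)+\gamma f(\omega')\big]-f(\omega),
\]
where $\va$ is the joint action and $\omega'$ is the next node. Telescoping along the run $\omega_0=\omega,\omega_1,\dots$ gives
\begin{equation}\label{eq:tele}
V_i(\omega)-f(\omega)=\E\sum_{t\ge0}\gamma^t\operatorname{res}(\omega_t).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
Let $\W$ be any $(u,c)$-self-generating family. The algorithm does not depend on this choice.

\emph{Coverage.} Let $\varrho$ be the supremum of the distances from points of the sets $\W(s)$ to the polytope $\vv(\Delta(Z))$. Each such point is $(1-\gamma)$ times a point of the polytope plus $\gamma$ times a convex combination of points of $\W$. So $\varrho\le\gamma\varrho$, and $\varrho=0$. As $R\ge0$, it follows that $X^0$ covers $\W$.

Suppose that $X^{t-1}$ covers $\W$. On $\Delta(Z)$, the function $\phi_{\alpha,\lambda}$ is $(|\alpha|+|\lambda|)$-Lipschitz in $\ell_1$. So optimization and rounding together lose at most $\zeta(|\alpha|+|\lambda|)$. By Lemma~\ref{lem:backup}, the level-$t$ node $\omega$ for $s$ and $(\alpha,\lambda)$ exists and satisfies
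\begin{equation}\label{eq:node}
\phi_{\alpha,\lambda}(x_\omega)\ge\alpha v_j^*+\lambda\cdot\vv^*-\eta(|\alpha|+|\lambda|)\qquad\text{for all }\vv^*\in\W(s).
\end{equation}
Thus $X^t$ covers $\W$, and the induction continues.

\emph{Labels and true values.} Put $\Delta_0=1$. For an agent $i$, put $\Delta_i=\eta$ if $i=j$ and $\Delta_i=\beta$ otherwise. In the returned controller, apply \eqref{eq:tele} to $f(\omega)=v_i(x_\omega)$. The residual has absolute value at most $\zeta$, except at level $kL+1$, where the bound is $\zeta+\gamma\Delta_i$. Visits to that level are at least $L$ steps apart, and $\gamma^L\le\eta\le1/2$. Hence
\begin{equation}\label{eq:err}
|V_i(\omega)-v_i(x_\omega)|\le H\zeta+2\Delta_i\le3\Delta_i .
\end{equation}
From a node of the top level, the first such visit takes at least $L-1$ steps. For these nodes we therefore have
\begin{equation}\label{eq:err0}
|V_0(\omega)-v_0(x_\omega)|\le H\zeta+2\gamma^L\le3\eta .
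\end{equation}

\emph{Part (i).} Every node was built from a $(u,\hat\vc)$-obedient plan. Redirection changes the onward values of agent $i$ by at most $\Delta_i$. By \eqref{eq:err}, passing to the true values changes them by at most $3\Delta_i$ more. So the slack $\hat c_i+4\Delta_i=c'_i$ suffices.

\emph{Part (ii).} If $j\ge1$, take the top-level node at $s$ for the pair $(-1,0)$. By \eqref{eq:node} and \eqref{eq:err}, $V_j(\omega)\le v_j^*+4\eta$. If $j=0$, take the top-level node for a pair $(1,\zeta\vg)$. By \eqref{eq:node},
\[
v_0(x_\omega)\ge v_0^*-\eta-\zeta(1+\beta+\eta)\ge v_0^*-2\eta .
\]
Now \eqref{eq:err0} gives $V_0(\omega)\ge v_0^*-5\eta$.

\emph{Running time.} The grid has $O(|\Delta_K|/\zeta)$ pairs if $j\ge1$, and $O(|\Delta_K|K\log(1/\zeta))$ pairs if $j=0$. By Lemma~\ref{lem:count} and $\N\ge1/\delta$, both the size of a level and the number $(M+2)L$ of levels are within the stated bound. The labels are rounded, so their bit lengths do not grow with the level.

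Each node requires maximizing a concave, Lipschitz, efficiently computable function over an explicit rational polytope. The ellipsoid method does this to additive error $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$ \citep[Theorem~4.3.13]{gls}. We apply it in the affine hull of the polytope. Moving the result slightly toward a relative interior point makes it exactly feasible.
\end{proof}

\subsection{Proofs in Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:threat}]
\emph{The threats.} Initially $u\le u^\star$. While this holds, Lemma~\ref{lem:self} and Proposition~\ref{prop:solve} give $V_j(\omega_{j,s})\le u_j^\star(s)+5\eta$. So an entry is increased only if $u_j(s)+\eta<u_j^\star(s)$, and $u\le u^\star$ persists. There are at most $n|S|/\eta$ increases, and $1/\eta=H/\beta$. This proves the time bound. At the end,
\begin{equation}\label{eq:cred}
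V_j(\omega_{j,s})\le u_j(s)+6\eta\qquad\text{for all agents $j$ and states $s$.}
\end{equation}

\emph{The policy.} Consider the following process on the disjoint union of $\M_0,\dots,\M_n$. It starts at $\omega_0$, or at a fixed node if the first state is not $s_\init$. At node $\omega$ it recommends $\va\sim\bar\pi_\omega$. If $\va$ is played, the next node is drawn from $\kappa_\omega(\cdot\mid\va,s')$. Otherwise the next node is $\omega_{j,s'}$, where $j$ is the least agent who deviated, or $j=1$ if only the principal did.

Let $\pi(\sigma;s)$ be the average of $\bar\pi_\omega$ under the posterior law of the current node. This law is computed step by step: reweight by $\bar\pi_\omega(\va)$ for the recorded recommendation $\va$, normalize, and apply the node transition. If the recorded recommendation has probability zero, restart from a fixed node at the next state. The computation multiplies rational matrices from a fixed list, so it takes polynomial time.

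Fix a history and a deviation plan. Given the recommendations, the played actions and the state transitions carry no further information about the node. By Bayes' rule, future play under $\pi$ therefore has the same law as the process started from the posterior. In particular $V^\pi(s_\init)=V(\omega_0)$. It remains to bound the gain of an agent $i$ in the process, given the starting node and the agent's first recommendation.

\emph{Incentives.} Number the steps from the given history. Let $\omega^t$ be the node at step $t$, and let $\va^t$ and $\mathbf b^t$ be the recommended and played joint actions. Let $\vq_\omega$ denote the Q-values of the plan of $\omega$. By telescoping, the agent's gain is $\E\sum_{t\ge0}\gamma^tG_t$, where
\[
G_t=r_i(s_{\omega^t},\mathbf b^t)+\gamma V_i(\omega^{t+1})-q_{\omega^t,i}(\va^t).
\]
Condition on the past, on $\omega^t$, and on $a_i^t$. This determines the agent's action, and $\va^t$ has the law $\bar\pi_{\omega^t}$ conditioned on $a_i^t$. If the agent obeys, $G_t$ has mean zero. If it deviates, then \eqref{eq:obey} and \eqref{eq:cred} bound the mean by $6\eta$ plus the agent's slack in the current controller. That slack is $6\eta$ in $\M_i$ and at most $c$ elsewhere.

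After the agent's first deviation, the process stays in $\M_i$. So at most one deviation occurs outside $\M_i$, and the gain is at most $c+12\eta H=c+12\beta$.
\end{proof}

For Lemma~\ref{lem:round} we first round a single distribution. The denominator must not depend on the size of its ground set.

\begin{lemma}\label{lem:dist}
For positive integers $k$ and $1/\theta$, let $C=(k+1)!\,(4/\theta)^{k+1}$ and $Q=8kC/\theta$. Let $\mu$ be a distribution on a finite set, and let $f_0,\dots,f_k$ be rational-valued functions on that set. Suppose that $|f_l|\le2$ and $\E_\mu f_l\ge0$ for $l\ge1$. Then one can compute in polynomial time a distribution $\mu'$ with entries in $\frac1Q\mathbb Z$ such that
\[
\E_{\mu'}f_0\ge\E_\mu f_0,\qquad \E_{\mu'}f_l\ge-\theta\,\mu'(f_l\ne0)\quad\text{for }l\ge1 .
\]
\end{lemma}

\begin{proof}
For $l\ge1$ let $\hat f_l=\lceil2f_l/\theta\rceil$. This function is integer-valued, is bounded by $4/\theta$ in absolute value, and vanishes where $f_l$ does. The distributions with $\E\hat f_l\ge0$ for all $l\ge1$ form a polytope that contains $\mu$. Let $\mu''$ be a vertex of it that maximizes $\E f_0$. Then
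\[
\E_{\mu''}f_0\ge\E_\mu f_0,\qquad \E_{\mu''}f_l\ge-\tfrac\theta2\,\mu''(f_l\ne0).
\]
The vertex has at most $k+1$ nonzero entries. By Cramer's rule, each of them is at least $1/C$.

Choose a point of its support where $f_0$ is largest. Round the other entries down to multiples of $1/Q$, and give the remaining mass to the chosen point. Call the result $\mu'$. This does not decrease $\E f_0$. Each nonzero entry changes by at most $k/Q=\theta/(8C)$, and hence by at most a $\theta/8$ fraction of itself. Thus
\[
\E_{\mu'}f_l\ge-\big(\tfrac\theta2+\tfrac\theta4\big)\mu''(f_l\ne0)\ge-\tfrac34\cdot\tfrac87\,\theta\,\mu'(f_l\ne0)\ge-\theta\,\mu'(f_l\ne0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $V$, $\vw_\omega$ and $\vq_\omega$ refer to $\M$. We use Lemma~\ref{lem:dist} with $\theta=\beta/H$ and $k=2n+nm^2$, adding zero functions where needed. Then $Q$ depends only on $\G$ and $\delta$.

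\emph{Rounding the probabilities.} Apply the lemma to each $\kappa_\omega(\cdot\mid\va,s')$. Use the objective $V_0$ and, for each agent $i$, the two functions $\pm(V_i-w_{\omega,i}(\va,s'))$. Call the result $\kappa'_\omega$.

Apply it also to each $\bar\pi_\omega$. Use the objective $q_{\omega,0}$, the functions $\pm(q_{\omega,i}-V_i(\omega))$, and the functions
\[
\va\mapsto\mathbf 1[a_i=a]\big(q_{\omega,i}(\va)-D_i^u(s_\omega,\va,b)+c\big)\qquad(a\ne b).
\]
Call the result $\bar\pi'_\omega$. The plan $(\bar\pi'_\omega,\vw_\omega)$ is $(u,c+\theta)$-obedient.

\emph{Anchors.} Scan the nodes in order of decreasing $V_0$. Suppose that some earlier anchor has the same state as the current node, and values within $\beta$ of it for all agents. Then assign the node to that anchor. Otherwise make the node an anchor, assigned to itself. No node is better for the principal than its anchor. Node values lie in $\vv(\Delta(Z))$, so by Lemma~\ref{lem:count} there are at most $|S|P$ anchors.

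\emph{The new controller.} Its nodes are the pairs $(\omega,l)$ with $0\le l<H$. At $(\omega,l)$ it draws $\va$ from $\bar\pi'_\omega$ and then $\omega'$ from $\kappa'_\omega$. If $l<H-1$, it moves to $(\omega',l+1)$. If $l=H-1$, it moves to the anchor of $\omega'$, with counter $0$. Let $V'$ denote its values.

Apply \eqref{eq:tele} to $f(\omega,l)=V_i(\omega)$. For the principal all residuals are nonnegative, so $V'_0(\omega,l)\ge V_0(\omega)$. For an agent the residual has absolute value at most $2\theta$, or at most $2\theta+\beta$ when $l=H-1$. Hence
\[
|V'_i(\omega,l)-V_i(\omega)|\le2\theta H+2\beta=4\beta .
\]
An agent's onward values at $(\omega,l)$ thus differ from those at $\omega$ by at most $\theta+\beta+4\beta$. So the new controller is obedient with slack $c+2\theta+5\beta\le c+7\beta$. The first scanned node $\omega$ at $s_\init$ is an anchor, and we return the node $(\omega,0)$.

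\emph{Denominators.} Let $Q_0\le2^{|\G|}$ be a common denominator of $\gamma$, the rewards, and the transition probabilities. Put $Q_1=(QQ_0)^{2H}$. Let $\mathbf z$ be the vector of the values $V_0'(\omega,0)$ at the anchors. Then
\[
\mathbf z=\mathbf h+\gamma^H\Pi\,\mathbf z ,
\]
where $\mathbf h$ lists the expected discounted rewards of the first $H$ steps and $\Pi$ is the stochastic matrix of the next anchor.

All entries of $\mathbf h$ and of $\gamma^H\Pi$ are multiples of $1/Q_1$. The integer matrix $Q_1(I-\gamma^H\Pi)$ is nonsingular and has at most $|S|P$ rows, each of $\ell_1$ norm at most $2Q_1$. By Cramer's rule, the entries of $\mathbf z$ have denominators at most
\[
B=(2Q_1)^{|S|P}.
\]
This number does not depend on $\M$, and $\log B\le\poly(|\G|,H,\N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:threat} and~\ref{lem:self}, the family $\V^\star$ is $(u,0)$-self-generating for the computed $u$. Let $\mathbb D$ be the finite set of fractions in $[-\frac12,\frac12]$ with denominator at most $B$. Distinct elements of $\mathbb D$ differ by at least $1/B^2$.

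We first make an existence argument, which the algorithm does not execute. For any admissible $\eta$, apply Lemma~\ref{lem:round} to the output of $\textsc{Solve}(u,0,0,\eta)$. This gives a $(u,15\beta)$-obedient controller with a node at $s_\init$ whose value for the principal lies in $\mathbb D$ and is at least $\OPT-5\eta$. Since $\mathbb D$ is finite and $\eta$ can be arbitrarily small, one of these controllers attains a value $v^+\in\mathbb D$ with $v^+\ge\OPT$. Its node values form a $(u,15\beta)$-self-generating family.

Now apply Proposition~\ref{prop:solve} with this family. The call $\textsc{Solve}(u,15\beta,0,\beta/B^2)$ returns a $(u,23\beta)$-obedient controller with a node at $s_\init$ of value at least $v^+-5\beta/B^2$. Lemma~\ref{lem:round} turns it into a $(u,30\beta)$-obedient controller $\M_0$ with a node $\omega_0$ such that
\[
V_0(\omega_0)\in\mathbb D\qquad\text{and}\qquad V_0(\omega_0)>v^+-1/B^2 .
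\]
Hence $V_0(\omega_0)\ge v^+\ge\OPT$. Lemma~\ref{lem:threat} gives a conditional $42\beta$-CE with this value, and $42\beta\le\delta$.

The call to $\textsc{Solve}$ in the second step of the algorithm has $j=0$ and $\log(1/\eta)=\log(B^2/\beta)\le\poly(|\G|,H,\N)$. So every step runs in time $\poly(|\G|,H,\N)$. The bound for computing $\pi(\sigma;s)$ follows from Lemma~\ref{lem:threat}.
\end{proof}

\end{document}
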